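\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\mfq}{\mathfrak q}
\newcommand{\mfQ}{\mathfrak Q}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
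\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\AI}[1]{\textup{(AI$_{#1}$)}}

\begin{document}

\title{Reconstructing number fields from metabelian pro-$p$ Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} \noindent
Assuming the algebraic independence of $p$-adic logarithms of algebraic numbers, of which a proof was recently announced, we show that every number field is determined by the Galois group of its maximal metabelian pro-$2$ extension. If the field is not totally real, then $2$ can be replaced by any one prime $p$, the result extends from isomorphisms to open homomorphisms, and a single finitely generated Iwasawa module, together with the cyclotomic character, already determines the field.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Neukirch and Uchida \cite{Neu}, \cite{U1}, a number field can be recovered from its absolute Galois group. It cannot be recovered from the abelianization of that group \cite{Onabe}, nor, as Koymans and Pagano showed, from its largest nilpotent quotient of class two \cite{KP}. Cornelissen, de Smit, Li, Marcolli and Smit \cite{CSLMS} proved that the abelianization does suffice when it comes with the $L$-series of its characters or, equivalently, with the inertia groups, Frobenius elements and norms of the primes. This raises the question of how little non-abelian Galois theory can replace these arithmetical data. One can bound the derived length: Sa\"idi and Tamagawa \cite{ST} need three solvable steps, and extensions of all degrees. One can also restrict the degrees: Shimizu \cite{Shi} needs only $p$-extensions for one prime $p$, but starts from the full pro-$p$ group.

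Here we make both reductions at once, down to two solvable steps and one prime. Neither number can be lowered. Let $M_K$ be the Galois group of the maximal metabelian pro-$p$ extension of a number field $K$. We prove that if $p=2$, or if $K$ is not totally real, then $M_K \cong M_L$ implies $K \cong L$. Moreover, the induced map of abelianizations comes from a unique isomorphism of fields, so it preserves all $L$-series. If $L$ is not totally real, we prove the corresponding statement for homomorphisms: every open homomorphism $M_K \to M_L$ induces on abelianizations the map attached to a unique embedding $L \to K$. Precise statements are in Section \ref{main}.

All these theorems depend on one result from transcendence theory: $p$-adic logarithms of algebraic numbers that are linearly independent over $\Q$ are algebraically independent. OpenAI recently announced a proof of this ``weak $p$-adic Schanuel conjecture'' (see \cite[Introduction and \S 3]{Shi}). We have not checked that proof and, as in \cite{Shi}, we keep the statement as an explicit hypothesis. It allows us to strengthen the abelian theorem: the decomposition groups in the abelian pro-$p$ Galois group, without norms or Frobenius elements, determine a field that is not totally real. The rest of the work consists in finding these groups, or substitutes for them, inside a metabelian group.

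We indicate what we owe to earlier work. The closest result is Shimizu's \cite[Theorem A]{Shi}, which treats isomorphisms of the full pro-$p$ groups, for the same fields and under the same hypothesis. He also announces an unconditional proof when $\mu_p \subset K$. The idea of comparing residue characteristics through $p$-adic logarithms is taken from that paper, which credits it to Takahashi; part (a) of our Proposition \ref{rigid} is a variant of \cite[Proposition 3.4]{Shi}. Uchida's conjecture on open homomorphisms was proved for solvably closed extensions by OpenAI \cite{OAI}, also by means of additive characters, and Mao \cite{Mao} obtained a version for solvable quotients of length at least four. Both use extensions of all degrees. Another reduction of the absolute Galois group is due to Karshon and Shusterman \cite{KS}, who also mention work in progress of Pop and Topaz. Detecting places by the Hasse principle for $H^2$ is Neukirch's idea. That a homomorphism reaches almost all primes of the target goes back to Uchida \cite{U2}, and inertia submodules of Iwasawa modules were used in \cite{ST} and \cite{ShiS} to recover the cyclotomic character.

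Section \ref{prelim} fixes notation, and Section \ref{main} states the results. Sections \ref{local}--\ref{isom} treat isomorphisms for fields with a complex place. The next three sections deal with homomorphisms, totally real fields and Iwasawa modules, and the last one describes what remains open.

\section{Preliminaries} \label{prelim}

We fix a prime number $p$ and an embedding $\Qbar \subset \Cp$. The logarithm $\log \colon \Cp^* \to \Cp$ is normalized by $\log p=0$, so its kernel consists of the roots of unity times the rational powers of $p$. Our hypothesis is the following.

\medskip
\noindent \AI{p} \emph{If $x_1,\dots,x_m \in \Qbar^*$ and $\log x_1,\dots,\log x_m$ are linearly independent over $\Q$, then they are algebraically independent over $\Q$.}
\medskip

Homomorphisms of profinite groups are continuous, subgroups are closed, and ``almost all'' means all but finitely many. For a multiplicative abelian group $B$ we put $\widehat B=\varprojlim B/B^{p^n}$.

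Let $K$ be a number field, $G_K$ its absolute Galois group, and $G_K(p)$ the maximal pro-$p$ quotient of $G_K$. Writing $G'$ for the commutator subgroup of $G$, we put
\[
M_K=G_K(p)/G_K(p)'', \qquad \Mbar_K=M_K/(M_K')^p, \qquad A_K=M_K/M_K'.
\]
Let $K_\infty$ be the composite of all $\Z_p$-extensions of $K$. The group $\Gamma_K=\Gal(K_\infty/K)$ is a free $\Z_p$-module of finite rank, and there are surjections $M_K \to \Mbar_K \to A_K \to \Gamma_K$. An embedding $\iota \colon L \to K$ induces a homomorphism $\iota^* \colon A_K \to A_L$.

A \emph{prime} is a finite place. A prime $\mfp$ above $q$ has \emph{degree one} if $K_\mfp=\Q_q$. We write $N\mfp$ for its norm and $\Fr_\mfp$ for an arithmetic Frobenius element. Let $\cT_K$ be the set of primes with $N\mfp \equiv 1 \bmod p$. A prime outside $\cT_K$ and not above $p$ is unramified in $G_K(p)$. For $\mfp \in \cT_K$, a decomposition group in $G_K(p)$ is generated by a generator $\tau_\mfp$ of inertia and a Frobenius element, and
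\begin{equation} \label{tame}
\Fr_\mfp \, \tau_\mfp \, \Fr_\mfp^{-1}=\tau_\mfp^{N\mfp}.
\end{equation}
The degree of $K(\mu_p)/K$ is prime to $p$. Hence, by Chebotarev's theorem, a homomorphism from $A_K$ to a finite group is trivial if it kills $\Fr_\mfp$ for almost all $\mfp \in \cT_K$ of degree one.

For a place $v$, let $I_v \subset D_v \subset A_K$ be the inertia and decomposition groups.

\begin{lemma} \label{indep}
For any finite set $S$ of places, the reciprocity map $\prod_{v \in S} \widehat{K_v^*} \to A_K$ is injective. In particular, $D_v \cong \widehat{K_v^*}$, and $D_v \cap D_w=1$ for $v \neq w$.
\end{lemma}

\begin{proof}
By the Grunwald--Wang theorem \cite[Ch.\ X, Thm.\ 5]{AT}, finitely many local characters of $p$-power order are the components of a global character of finite order, and hence of its $p$-primary part.
\end{proof}

Thus $D_v$ has $\Z_p$-rank $0$ if $v$ is infinite, and rank at least $2$ if $v \mid p$. For the other places it has rank $1$, and $I_v$ is its torsion subgroup.

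Given an isomorphism $\psi \colon A_K \to A_L$, we say that finite abelian $p$-extensions $K'/K$ and $L'/L$ \emph{correspond} if $\psi$ identifies the subgroups that fix them.

\begin{lemma} \label{cup}
Let $\alpha \colon M_K \to M_L$ be an isomorphism, inducing $\psi \colon A_K \to A_L$. Let $K'$ and $L'$ be corresponding extensions, and let $W$ be a finite $A_L$-module killed by $p^n$, on which $A_K$ acts through $\psi$. Then $\alpha$ induces an isomorphism $\alpha^* \colon H^1(L',W) \to H^1(K',W)$, compatible with restriction, Galois action and maps of modules. For $\chi \in \Hom(A_L,\Z/p^n)$ and $y \in H^1(L',W)$,
\[
\chi \cup y=0 \text{ in } H^2(L',W) \iff (\chi \circ \psi) \cup \alpha^* y=0 \text{ in } H^2(K',W).
\]
If $n=1$, the same holds for an isomorphism $\Mbar_K \to \Mbar_L$.
\end{lemma}

\begin{proof}
A cocycle $G_L \to W$ defines a homomorphism from $G_L$ to the pro-$p$ group $W \rtimes A_L$, whose commutator subgroup lies in $W$. So the cocycle factors through $M_L$, and through $\Mbar_L$ if $n=1$. Apply this to the $A_L$-module $W \otimes \Z[\Gal(L'/L)]$. By Shapiro's lemma, $H^1(L',W)$ is the first cohomology of the image of $G_{L'}$ in $M_L$, or in $\Mbar_L$ if $n=1$. This gives $\alpha^*$.

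Let $W_\chi$ be $W \oplus W$ with the action $g(u,w)=(gu+\chi(g)gw,gw)$. It is again an $A_L$-module killed by $p^n$. The connecting map of $0 \to W \to W_\chi \to W \to 0$ is the cup product with $\chi$, up to sign. Hence $\chi \cup y=0$ if and only if $y$ lifts to $H^1(L',W_\chi)$, and $\alpha^*$ preserves this property.
\end{proof}

Let $\cH_K=\Hom(\Gamma_K,\Cp)$ be the space of \emph{additive characters} of $K$. For $\lambda \in \cH_K$ and $\mfp \nmid p$ we put $\lambda(\mfp)=\lambda(\Fr_\mfp)$. By class field theory (see \cite[Lemmas 2.3--2.5]{Shi}), the restriction of $\lambda$ to the local units above $p$ has the form $u \mapsto -\sum_\sigma c(\lambda)_\sigma \log \sigma(u)$, where $\sigma$ runs over the embeddings $K \to \Qbar$. The map $\lambda \mapsto c(\lambda)$ identifies $\cH_K$ with the space of vectors $c$ such that
\begin{equation} \label{units}
\sum_\sigma c_\sigma \log \sigma(u)=0 \quad \text{for all } u \in \cO_K^*,
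\end{equation}
and we have
\begin{equation} \label{value}
h \, \lambda(\mfp)=\sum_\sigma c(\lambda)_\sigma \log \sigma(x) \quad \text{if } \mfp^h=(x).
\end{equation}
The logarithm $\lambda^\cyc_K$ of the cyclotomic character has vector $(1,\dots,1)$, and $\lambda_K^\cyc(\mfp)=\log N\mfp$. An embedding $\iota \colon L \to K$ induces $\iota_* \colon \cH_L \to \cH_K$, $\lambda \mapsto \lambda \circ \iota^*$, and $c(\iota_* \lambda)_\sigma=c(\lambda)_{\sigma\iota}$.

\begin{definition}
A subspace $V \subset \cH_L$ is \emph{separating} if $\dim V \geq 2$ and, for any two distinct embeddings $\rho,\rho' \colon L \to \Qbar$, there exist $g \in G_\Q$ and $\lambda \in V$ with $c(\lambda)_{g\rho} \neq c(\lambda)_{g\rho'}$.
\end{definition}

If $V$ is separating, an embedding $\iota \colon L \to K$ is determined by the restriction of $\iota_*$ to $V$.

\begin{lemma} \label{sep}
Suppose that $L$ is not totally real. Then $\dim \cH_{L_0}<\dim \cH_L$ for every proper subfield $L_0$, and $\cH_L$ is separating.
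\end{lemma}

\begin{proof}
On passing from $L_0$ to $L$, the rank of the system \eqref{units} increases by at most the increase in the unit rank. If $r_2$ denotes the number of complex places, Dirichlet's theorem gives
\[
\dim \cH_L-\dim \cH_{L_0} \geq r_2(L)-r_2(L_0).
\]
This is positive, since $r_2(L) \geq \max(1,2r_2(L_0))$. Taking $L_0=\Q$ shows that $\dim \cH_L \geq 2$.

Fix an embedding $\rho$ of $L$. The elements $h \in G_\Q$ such that $c(\lambda)_{gh\rho}=c(\lambda)_{g\rho}$ for all $g$ and $\lambda$ form a group $H$ containing the stabilizer of $\rho$. Let $\rho(L_0)$ be its fixed field. Every coordinate $c(\lambda)_\sigma$ depends only on $\sigma|_{L_0}$, and the resulting vector satisfies \eqref{units} for $L_0$. Hence $\dim \cH_L \leq \dim \cH_{L_0}$. So $L_0=L$, and $H$ is the stabilizer of $\rho$, as required.
\end{proof}

\section{The main theorems} \label{main}

\begin{theorem} \label{THM}
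Assume \AI{p}. Let $K$ and $L$ be number fields, with $L$ not totally real. The following are equivalent:
\begin{enumerate}
\item[(i)] $M_K$ and $M_L$ are isomorphic profinite groups.
\item[(ii)] $\Mbar_K$ and $\Mbar_L$ are isomorphic profinite groups.
\item[(iii)] There exist an isomorphism $\psi \colon A_K \to A_L$ and a bijection $\varphi \colon \cT_K \to \cT_L$ such that $\psi(D_\mfp)=D_{\varphi(\mfp)}$ for all $\mfp \in \cT_K$.
\item[(iv)] $K$ and $L$ are isomorphic fields.
\end{enumerate}
Every $\psi$ as in \textup{(iii)} is of the form $g \mapsto \iota^*(g)^a$ for a unique isomorphism $\iota \colon L \to K$ and a unique $a \in \Z_p^*$.
\end{theorem}

We call a map $\psi$ as in (iii) a \emph{decomposition isomorphism}. The implications (iv) $\Rightarrow$ (i) $\Rightarrow$ (ii) are clear. The implication (ii) $\Rightarrow$ (iii) is Proposition \ref{decomp}, and the remaining assertions are proved in Section \ref{isom}.

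\begin{theorem} \label{HOM}
Assume \AI{p}. Let $K$ and $L$ be number fields, with $L$ not totally real. Let $\alpha \colon M_K \to M_L$ be a homomorphism whose image in $A_L/A_L^p$ has finite index. Then the induced map $A_K \to A_L$ equals $\iota^*$ for a unique embedding $\iota \colon L \to K$. In particular, $L$ embeds into $K$ if and only if there is an open homomorphism $M_K \to M_L$.
\end{theorem}

\begin{theorem} \label{TWO}
Let $p=2$ and assume \AI{2}. Let $K$ and $L$ be arbitrary number fields. For every isomorphism $M_K \to M_L$, the induced map $A_K \to A_L$ equals $\iota^*$ for a unique isomorphism $\iota \colon L \to K$.
\end{theorem}

In \cite{CSLMS}, one well-chosen $L$-series determines a number field. Our last result is a counterpart of this. For a finite set $S$ of primes of $L$ containing those above $p$, let $X_{L,S}$ be the Galois group of the maximal abelian pro-$p$ extension of $L_\infty$ unramified at all primes outside $S$. It is a finitely generated $\Z_p[[\Gamma_L]]$-module.

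\begin{theorem} \label{IW}
Assume \AI{p}. Let $L$ be a number field that is not totally real, and let $d$ be the rank of $\Gamma_L$. Suppose that $S$ contains primes above $2d+1$ different prime numbers that split completely in the Galois closure of $L(\mu_{2p})$. Let $K$ be any number field, and $R$ any finite set of primes of $K$ containing those above $p$. If there exist an isomorphism $\psi \colon \Gamma_K \to \Gamma_L$ with $\lambda_L^\cyc \circ \psi=\lambda_K^\cyc$ and a $\psi$-equivariant isomorphism $X_{K,R} \cong X_{L,S}$, then $K \cong L$.
\end{theorem}

These three theorems are proved in Sections \ref{hom}, \ref{real} and \ref{iwasawa}.

\section{From metabelian isomorphism to decomposition isomorphism} \label{local}

In this section $K$ and $L$ are arbitrary, and \AI{p} is not used. Let $\cV_K$ be the set of non-complex places $v$ with $\mu_p \subset K_v$. These are the places with $H^2(K_v,\F_p) \neq 0$.

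\begin{proposition} \label{decomp}
Let $\psi \colon A_K \to A_L$ be induced by an isomorphism $\Mbar_K \to \Mbar_L$. Then there is a bijection $\varphi \colon \cV_K \to \cV_L$ with $\psi(D_v)=D_{\varphi(v)}$. It respects real places and places above $p$, and it maps $\cT_K$ onto $\cT_L$.
\end{proposition}

\begin{proof}
A class $\beta \in H^2(L,\F_p)$ is non-zero at a finite set of places, its support. It vanishes if its support is empty, as one sees by restricting to $L(\mu_p)$ and applying the Hasse principle for the Brauer group. A local class is killed by every extension of degree divisible by $p$. So if $L'$ is the fixed field of an open subgroup $B \subset A_L$, then $\beta$ stays non-zero over $L'$ if and only if $D_w \subset B$ for some $w$ in the support of $\beta$.

Let $w_0 \in \cV_L$. By local duality and the Grunwald--Wang theorem, which has no exceptional case for prime exponent, there are $\chi,\eta \in \Hom(A_L,\F_p)$ such that the support $\Sigma_L$ of $\chi \cup \eta$ contains $w_0$. Let $\Sigma_K$ be the support of $(\chi \circ \psi) \cup (\eta \circ \psi)$. By Lemma \ref{cup}, for every open subgroup $B \subset A_L$,
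\[
D_w \subset B \text{ for some } w \in \Sigma_L \iff \psi(D_v) \subset B \text{ for some } v \in \Sigma_K.
\]
Let $B$ decrease to $D_{w_0}$. Since $\Sigma_K$ is finite, we find $v \in \Sigma_K$ with $\psi(D_v) \subset D_{w_0}$. In the same way, $D_w \subset \psi(D_v)$ for some $w \in \Sigma_L$. Lemma \ref{indep} forces $w=w_0$, so $\psi(D_v)=D_{w_0}$. By the same lemma $v$ is unique, and by symmetry we obtain a bijection. The three kinds of places are distinguished by the rank of $D_v$.
\end{proof}

\section{Aligned primes: an auxiliary result} \label{aligned}

Let $K$ and $L$ be number fields, $V \subset \cH_L$ a separating subspace, and $T \colon V \to \cH_K$ a linear map. Primes $\mfp$ of $K$ and $\mfq$ of $L$, not above $p$, are \emph{aligned with factor $a \in \Cp^*$} if
\[
(T\lambda)(\mfp)=a \, \lambda(\mfq) \quad \text{for all } \lambda \in V.
\]
We will show that one sufficiently general aligned pair gives an embedding of fields.

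Let $E \subset \Qbar$ be the composite of the Galois closures of $K$ and $L$, and let $\cU \subset \Cp$ be the field generated by $\log \cO_E^*$. We write $e_\mfp$ for the absolute ramification index of a prime $\mfp$. For each prime $\mfQ \nmid p$ of $E$, choose $z$ with $(z)=\mfQ^h$ for some $h>0$, and put $t_\mfQ=(e_\mfQ/h) \log z$. These numbers, together with the logarithms of a system of fundamental units of $E$, are linearly independent over $\Q$. Under \AI{p}, the $t_\mfQ$ are therefore algebraically independent over $\cU$.

Let $\lambda$ be an additive character of $K$ with vector $c$, and let $\mfp$ lie above $q \neq p$. Factoring the ideals $(\sigma(x))$ in \eqref{value} gives
\begin{equation} \label{linear}
\lambda(\mfp)=\frac{1}{e_\mfp} \sum_{\mfQ \mid q} \Bigl( \sum_{\sigma^{-1}(\mfQ)=\mfp} c_\sigma \Bigr) t_\mfQ+u, \qquad u \in \sum_\sigma c_\sigma \, \cU.
\end{equation}
The embeddings in the inner sum form one orbit under the decomposition group of $\mfQ$ in $\Gal(E/\Q)$, of size $[K_\mfp:\Q_q]$. The same formula holds for $L$.

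\begin{definition}
A finite set $S_0$ of prime numbers containing $p$ is \emph{admissible} for $T$ if there exist a basis $\lambda_1,\dots,\lambda_d$ of $V$ and a field $\cF$ with $\cU \subset \cF \subset \Cp$ such that
\begin{itemize}
\item $\cF$ contains the coordinates of all $c(\lambda_i)$ and $c(T\lambda_i)$, and the $t_\mfQ$ with $\mfQ$ above $S_0 \setminus \{p\}$;
\item the remaining $t_\mfQ$ are algebraically independent over $\cF$.
\end{itemize}
\end{definition}

\begin{lemma} \label{adm}
Under \AI{p}, an admissible set exists.
\end{lemma}

\begin{proof}
Choose a basis of $V$, and let $\cF_1$ be generated over $\cU$ by the coordinates of the $c(\lambda_i)$ and $c(T\lambda_i)$. For a finite set $S \ni p$, let $t_S$ be the family of all $t_\mfQ$ with $\mfQ$ above $S \setminus \{p\}$. The transcendence degree of $\cF_1(t_S)$ over $\cU(t_S)$ is finite and does not increase with $S$. Choose $S_0$ for which it is minimal, and put $\cF=\cF_1(t_{S_0})$. For every $S \supset S_0$, the transcendence degree of $\cF(t_S)/\cF$ then equals that of $\cU(t_S)/\cU(t_{S_0})$, which is the number of new elements $t_\mfQ$.
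\end{proof}

\begin{proposition} \label{rigid}
Let $S_0$ be admissible. Let $\mfp$ and $\mfq$ be aligned with factor $a$, where $\mfq$ has degree one and lies above $q \notin S_0$.
\begin{enumerate}
\item[(a)] The prime $\mfp$ lies above $q$.
\item[(b)] If $\mfp$ has degree one, there is an embedding $\iota \colon L \to K$ with $\iota^{-1}(\mfp)=\mfq$ and $T=a \, \iota_*$ on $V$.
\item[(c)] If $q$ splits completely in the Galois closure of $L$, then $L$ embeds into $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in the polynomial ring over $\cF$ in the $t_\mfQ$ with $\mfQ$ not above $S_0$. By \eqref{linear}, the numbers $y_i=\lambda_i(\mfq)$ and $x_i=(T\lambda_i)(\mfp)$ are polynomials of degree at most one. Fix $\mfQ \mid q$, and let $\rho$ be the unique embedding of $L$ with $\rho^{-1}(\mfQ)=\mfq$. For $g \in G:=\Gal(E/\Q)$, the coefficient of $t_{g\mfQ}$ in $y_i$ is $c(\lambda_i)_{g\rho}$. Since $g\rho$ runs through all embeddings of $L$,
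\begin{equation} \label{parts}
\text{the linear parts of } \lambda_1(\mfq),\dots,\lambda_d(\mfq) \text{ are linearly independent.}
\end{equation}
In particular, $y_1$ and $y_2$ are non-associated irreducible polynomials. From $x_i=ay_i$ we get $x_1y_2=x_2y_1$. So $y_1$ divides $x_1$, which means that $a \in \cF^*$. Hence $x_1$ involves a variable above $q$, and (a) follows.

Let $O$ be the set of embeddings $\sigma$ of $K$ with $\sigma^{-1}(\mfQ)=\mfp$, and fix $\sigma_0 \in O$. Comparing the coefficients of $t_{g\mfQ}$ in $x_i=ay_i$ and using linearity, we find
\begin{equation} \label{coeff}
\frac{1}{e_\mfp} \sum_{\sigma \in O} c(T\lambda)_{g\sigma}=a \, c(\lambda)_{g\rho} \quad \text{for all } g \in G, \ \lambda \in V.
\end{equation}

In case (b), the left side is $c(T\lambda)_{g\sigma_0}$. If $h \in G$ fixes $\sigma_0$, it follows that $c(\lambda)_{gh\rho}=c(\lambda)_{g\rho}$ for all $g$ and $\lambda$. As $V$ is separating, $h\rho=\rho$. Thus $\rho(L) \subset \sigma_0(K)$, and $\iota=\sigma_0^{-1}\rho$ has the required properties, by \eqref{coeff}.

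In case (c), let $H$ be the normal subgroup of $G$ that fixes the Galois closure of $L$. It contains the decomposition group of $\mfQ$, so $O \subset H\sigma_0$. Replace $g$ by $gn$ in \eqref{coeff} and sum over $n \in H$. We find that $c(\lambda)_{g\rho}$ is a fixed multiple of $\sum_{n \in H} c(T\lambda)_{gn\sigma_0}$. Since $H$ is normal, this sum does not change if $g$ is replaced by $gh$ with $h\sigma_0=\sigma_0$. As before, $\rho(L) \subset \sigma_0(K)$.
\end{proof}

\section{From decomposition isomorphism to field isomorphism} \label{isom}

A decomposition isomorphism $\psi$ maps $I_\mfp$ onto $I_{\varphi(\mfp)}$, as these are the torsion subgroups. Hence there are $a_\mfp \in \Z_p^*$ with
\[
\psi(\Fr_\mfp) \equiv \Fr_{\varphi(\mfp)}^{\,a_\mfp} \bmod I_{\varphi(\mfp)} \qquad (\mfp \in \cT_K).
\]

\begin{lemma} \label{identity}
Let $K$ and $L$ be arbitrary number fields, $\psi \colon A_K \to A_L$ a decomposition isomorphism, and $\iota \colon L \to K$ an isomorphism. Suppose that $\varphi(\mfp)=\iota^{-1}(\mfp)$ and $a_\mfp=1$ for almost all $\mfp \in \cT_K$ whose residue characteristic splits completely in some fixed number field $E$. Then $\psi=\iota^*$.
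\end{lemma}

\begin{proof}
We may assume that $K=L$, that $\iota$ is the identity, and that $E$ is Galois over $\Q$ and contains $K(\mu_p)$. For a character $\xi$ of $A_K$ of finite order, Chebotarev's theorem over $E$ shows that $\xi \circ \psi=\xi$ on the image $B$ of $G_E$. So $\psi$ is the identity on the open subgroup $B$. For any $\mfp \in \cT_K$, it thus fixes the infinite group $B \cap D_\mfp$ pointwise. By Lemma \ref{indep}, $\varphi(\mfp)=\mfp$, and then $a_\mfp=1$. Now $\xi \circ \psi$ and $\xi$ agree on $\Fr_\mfp$ for almost all $\mfp \in \cT_K$, so they are equal.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{THM}]
Let $\psi$ be a decomposition isomorphism. Take $V=\cH_L$ and $T\lambda=\lambda \circ \psi$, and let $S_0$ be admissible. Each $\mfp \in \cT_K$ is aligned with $\varphi(\mfp)$, with factor $a_\mfp$.

Let $q \notin S_0$ split completely in $E(\mu_p)$, let $\mfq \mid q$ be a prime of $L$, and put $\mfp=\varphi^{-1}(\mfq)$. By Proposition \ref{rigid}, $\mfp$ lies above $q$, hence has degree one, and $T=a_\mfp \iota_*$ for an embedding $\iota$ with $\iota^{-1}(\mfp)=\mfq$. Evaluation at $\lambda_L^\cyc$ shows that $a=a_\mfp$ is determined by $T$. Since $\cH_L$ is separating, so is $\iota$. The field $K$ is not totally real, because it contains $\iota(L)$, and $\dim \cH_K=\dim \cH_L$. By Lemma \ref{sep}, $\iota$ is an isomorphism. It remains to apply Lemma \ref{identity} to $g \mapsto \psi(g)^{1/a}$.
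\end{proof}

\section{Reconstruction of embeddings} \label{hom}

This section contains the proof of Theorem \ref{HOM}. Let $\psi \colon A_K \to A_L$ be induced by $\alpha$. We take $V=\cH_L$ and $T\lambda=\lambda \circ \psi$, and we fix an admissible set $S_0$. The method of Section \ref{local} does not apply, because a homomorphism might kill all the cup products. Instead, we follow inertia elements into an Iwasawa module.

Let $\Omega$ be an abelian pro-$p$ extension of $L$ that is a finite extension of $L_\infty$, and that contains $\sqrt{-1}$ if $p=2$. Put $\Delta=\Gal(\Omega/L)$ and $\Lambda=\Z_p[[\Delta]]$. This is a noetherian local ring; let $\mfm$ be its maximal ideal. Every finite quotient of $A_L$ is a quotient of some such $\Delta$.

Let $S$ consist of the infinite places of $L$, the primes above $p$, and the primes ramified in $\Omega$. For $\Sigma \subset \cT_L \setminus S$, let $\Omega_\Sigma$ be the maximal abelian pro-$p$ extension of $\Omega$ unramified outside $S \cup \Sigma$, and put $X_\Sigma=\Gal(\Omega_\Sigma/\Omega)$. Note that $\Gal(\Omega_\Sigma/L)$ is a quotient of $M_L$. Finally, put
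\[
\Lambda_\mfq=\Lambda/(\Fr_\mfq-N\mfq) \qquad (\mfq \in \cT_L \setminus S).
\]
The next lemma is well known; compare \cite[\S 11.3]{NSW}.

\begin{lemma} \label{sequence}
The $\Lambda$-module $X_\emptyset$ is finitely generated, and there is an exact sequence
\[
0 \to \prod_{\mfq \in \Sigma} \Lambda_\mfq \to X_\Sigma \to X_\emptyset \to 0.
\]
\end{lemma}

\begin{proof}
The maximal pro-$p$ extension of $L$ unramified outside $S$ has a finitely generated Galois group, and $\Delta$ is finitely presented. This gives the first assertion. By \eqref{tame}, sending $1 \in \Lambda_\mfq$ to $\tau_\mfq$ defines the first map, and only its injectivity needs proof.

The sequence is obtained from the one for $\Omega(\mu_p)/L(\mu_p)$ by taking coinvariants under a group of order prime to $p$. So we may assume that $\mu_{p^\infty} \subset \Omega$. By Kummer theory, the dual of the first map, with values in $\mu_{p^\infty}$, is the divisor map from a subgroup of $\Omega^* \otimes \Q_p/\Z_p$ to
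\[
\varinjlim_F \ \bigoplus_{\mfQ} \Q_p/\Z_p.
\]
Here $F$ runs over the finite extensions of $L$ in $\Omega$, and $\mfQ$ over the primes of $F$ above $\Sigma$. If $\mfQ^h=(x)$, then $x \otimes \Q_p/\Z_p$ lies in that subgroup and maps onto the summand at $\mfQ$. So the dual map is surjective.
\end{proof}

Let $P$ be the set of primes in $\cT_K$ at which $\psi \colon A_K \to \Delta$ is unramified. It contains almost all of $\cT_K$. For $\mfp \in P$ we put
\[
f_\mfp=\psi(\Fr_\mfp)-N\mfp \in \Lambda.
\]
We say that $\mfp \in P$ is \emph{linked} to $\mfq \in \cT_L \setminus S$ if there is an $a \in \Z_p$ with
\[
\psi(\Fr_\mfp)=\Fr_\mfq^{\,a} \text{ in } \Delta \quad \text{and} \quad N\mfp=(N\mfq)^a \text{ in } \Z_p^*.
\]
In that case $a \neq 0$, and the two primes are aligned with factor $a$.

\begin{lemma} \label{zerodiv}
If $f_\mfp$ is zero in $\Lambda_\mfq$, then $\mfp$ is linked to $\mfq$. If multiplication by $f_\mfp$ on $\Lambda_\mfq$ is not injective, then $\mfp$ and $\mfq$ are aligned.
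\end{lemma}

\begin{proof}
Let $\kappa \colon \Delta \to 1+p\Z_p$ be the pro-$p$ part of the cyclotomic character, so that $\kappa(\Fr_\mfq)=N\mfq$. Let $C$ be the quotient of $\Delta$ by the subgroup generated by $\Fr_\mfq$. The automorphism $g \mapsto \kappa(g)g$ of $\Lambda$ identifies $\Lambda_\mfq$ with $\Z_p[[C]]$. It sends $f_\mfp$ to a unit multiple of $\gamma-u$, where $\gamma \in C$ is the image of $\psi(\Fr_\mfp)$ and $u=N\mfp/\kappa(\psi(\Fr_\mfp))$. If $\gamma-u=0$, then $\gamma=1$ and $u=1$, which is the first assertion.

If $\gamma$ has infinite order, then $\Z_p[[C]]$ is, as a module, a product of copies of the power series ring $\Z_p[[\gamma-1]]$, and $\gamma-u$ acts injectively. If $\gamma$ has order $m$, then $\gamma-u$ divides $1-u^m$, so it acts injectively unless $u^m=1$. In the remaining case $\psi(\Fr_\mfp)^m=\Fr_\mfq^{\,b}$ and $(N\mfp)^m=(N\mfq)^b$ for some $b \in \Z_p$. Then $b \neq 0$, and the primes are aligned with factor $b/m$.
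\end{proof}

Let $\cA_\Sigma$ be the Galois group of the maximal elementary abelian $p$-extension of $L$ unramified outside $S \cup \Sigma$. The ray class group modulo a product of $k$ primes of $\Sigma$ has $p$-rank at least $k-\dim \cO_L^*/\cO_L^{*p}$, and its quotient by the inertia groups is the class group. So the inertia groups of $k$ such primes generate a subgroup of $\cA_\Sigma$ whose rank tends to infinity with $k$. Therefore
\begin{equation} \label{many}
\text{a finite subgroup of } \cA_\Sigma \text{ contains the image of } I_\mfq \text{ for only finitely many } \mfq \in \Sigma.
\end{equation}

\begin{lemma} \label{key}
Let $\Sigma \subset \cT_L \setminus S$ consist of primes of degree one. There exist a subset $\Sigma'$ containing almost all of $\Sigma$ and a finite subgroup $B \subset \cA_{\Sigma'}$ with the following property: if a place $v$ of $K$ is not linked to any prime of $\Sigma'$, then the image of $\psi(I_v)$ lies in $B$.
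\end{lemma}

\begin{proof}
For $\mfp \in P$, the image $x_\mfp$ of $\alpha(\tau_\mfp)$ in $\Gal(\Omega_\Sigma/L)$ lies in $X_\Sigma$, and $f_\mfp x_\mfp=0$ by \eqref{tame}. Since $X_\emptyset$ is noetherian, the submodule generated by the images of all $x_\mfp$ is generated by those with $\mfp$ in a finite set $P_0$. Put $f=\prod_{\mfp \in P_0} f_\mfp$. By Proposition \ref{rigid}(a), only finitely many primes of $\Sigma$ are aligned with a member of $P_0$. Let $\Sigma'$ consist of the others. By Lemma \ref{zerodiv}, $f$ acts injectively on $\Lambda_\mfq$ for every $\mfq \in \Sigma'$.

We now work in $X_{\Sigma'}$. Let $Z$ be the submodule generated by the $x_\mfp$ with $\mfp \in P_0$. For any $\mfp \in P$, Lemma \ref{sequence} allows us to write
\[
x_\mfp=z+y, \qquad z \in Z, \quad y=(y_\mfq) \in \prod_{\mfq \in \Sigma'} \Lambda_\mfq.
\]
The element $ff_\mfp$ kills $x_\mfp$ and $z$, and hence $y$. It follows that $f_\mfp y_\mfq=0$ for all $\mfq$. If $\mfp$ is not linked to $\mfq$, then $f_\mfp \neq 0$ in the local ring $\Lambda_\mfq$, so $y_\mfq$ is not a unit. If this holds for all $\mfq \in \Sigma'$, then $y \in \mfm X_{\Sigma'}$, because $\mfm$ is finitely generated.

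The natural map $X_{\Sigma'} \to \cA_{\Sigma'}$ kills $\mfm X_{\Sigma'}$. So the image of $Z$ is finite, and it contains the image of $\psi(I_\mfp)$ for every $\mfp \in P$ that is not linked to a prime of $\Sigma'$. Only finitely many places outside $P$ ramify in $A_K$, and their inertia groups are finitely generated. Adding their images gives $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HOM}]
We first show that, for every $\Omega$, almost all primes of degree one in $\cT_L$ have a prime of $K$ linked to them. Let $\Sigma$ be the set of exceptions outside $S$, and apply Lemma \ref{key}. The map $A_K \to \cA_{\Sigma'}/B$ is everywhere unramified, so its image is finite. By assumption, this image has finite index. Hence $\cA_{\Sigma'}$ is finite, and $\Sigma$ is finite by \eqref{many}.

Suppose that $\mfp$ is linked to $\mfq$, that both have degree one, and that $\mfq$ does not lie above $S_0$. By Proposition \ref{rigid}(a) they have the same norm, so the factor is $a=1$. By part (b), $T=\iota_*$ for an embedding $\iota$ with $\iota^{-1}(\mfp)=\mfq$. Such pairs exist above almost every prime number that splits completely in $E(\mu_p)$, by the first paragraph and part (a). The embedding $\iota$ is determined by $T$, so it depends neither on the pair nor on $\Omega$. This also proves the uniqueness in the theorem.

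Define $\delta \colon A_K \to A_L$ by $\delta(g)=\psi(g)\iota^*(g)^{-1}$. For every pair as above, $\psi(\Fr_\mfp)=\Fr_\mfq=\iota^*(\Fr_\mfp)$ in $\Delta$, that is,
\begin{equation} \label{delta}
\delta(\Fr_\mfp)=1 \quad \text{in } \Delta.
\end{equation}
Thus, in each finite quotient of $A_L$, the map $\delta$ kills the Frobenius elements of a set of primes of Dirichlet density at least $1/[E(\mu_p):\Q]$. By Chebotarev's theorem, its image in that quotient has order at most $[E(\mu_p):\Q]$. So $\delta$ has finite image. In particular it is unramified at almost all $\mfp$, and therefore
\[
\psi(I_\mfp)=\iota^*(I_\mfp)=I_{\iota^{-1}(\mfp)} \quad \text{for almost all } \mfp.
\]

Fix $\Omega$ again, and apply Lemma \ref{key} to the set of all primes of degree one in $\cT_L \setminus S$ that do not lie above $S_0$. By the last formula and \eqref{many}, almost every $\mfp \in \cT_K$ of degree one is linked to a member of this set, and hence satisfies \eqref{delta}. So $\delta$ is trivial in every finite quotient of $\Delta$. Since $\Omega$ was arbitrary, $\psi=\iota^*$.
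\end{proof}

\section{Reconstruction of totally real fields} \label{real}

We now prove Theorem \ref{TWO}. Let $p=2$, and let $\alpha \colon M_K \to M_L$ be an isomorphism, inducing $\psi$. If one of the fields is not totally real, the result follows from Theorem \ref{HOM}, applied to $\alpha$ or its inverse, and Lemma \ref{sep}. So suppose that both are totally real. Proposition \ref{decomp} gives a bijection $\varphi$ between all places of $K$ and of $L$. Counting real places shows that $[K:\Q]=[L:\Q]$. If $\psi=\iota^*$, then $\iota^{-1}(\mfp)=\varphi(\mfp)$ for all $\mfp$. Since an automorphism that fixes a prime of degree one is trivial, $\iota$ is unique.

A totally real field has too few additive characters, so we use those of a CM extension. We cannot apply Proposition \ref{decomp} over that extension, as this would cost a third solvable step. We reach its Frobenius elements through Kummer theory instead.

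Let $\kappa_K \colon A_K \to \Z_2^*$ be the cyclotomic character. The argument for the next lemma goes back to Labute \cite{Lab}.

\begin{lemma} \label{cyclo}
We have $\kappa_L \circ \psi=\kappa_K$. In particular, $a_\mfp=1$ whenever $N\mfp=N\varphi(\mfp)$.
\end{lemma}

\begin{proof}
Put $\theta=\kappa_L \circ \psi$. The map $H^1(L,\mu_{2^n}) \to H^1(L,\mu_2)$ is surjective by Kummer theory. By Lemma \ref{cup}, so is $H^1(K,\Z/2^n(\theta)) \to H^1(K,\Z/2)$. Let $\theta$ be unramified at $\mfp \nmid 2$, and lift a quadratic character ramified at $\mfp$ to a cocycle $z$. Then $z(\tau_\mfp)$ is a unit, and \eqref{tame} gives $\theta(\Fr_\mfp)z(\tau_\mfp)=N\mfp \cdot z(\tau_\mfp)$. As $n$ is arbitrary, $\theta(\Fr_\mfp)=N\mfp$. This holds for almost all $\mfp$, so $\theta=\kappa_K$.
\end{proof}

Let $L'$ be a totally imaginary quadratic extension of $L$ in which all primes above $2$ split, for instance $L(\sqrt{-7})$. A place $v$ splits in the corresponding extension $K'$ if and only if $\varphi(v)$ splits in $L'$. So $K'/K$ is an extension of the same kind. By Lemmas \ref{cup} and \ref{cyclo} and Kummer theory, $\alpha$ induces a $\Z_2$-linear isomorphism
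\[
\Psi \colon \widehat{L'^*} \to \widehat{K'^*}
\]
that commutes with complex conjugation. If a prime $w$ of $L$ splits in $L'$, an element $y \in \widehat{L'^*}$ has two local components in $\widehat{L_w^*} \cong D_w$. Let $C_w(y) \subset A_L$ be the subgroup that they generate.

\begin{lemma} \label{components}
If the prime $v$ splits in $K'$ and $w=\varphi(v)$, then $\psi(C_v(\Psi y))=C_w(y)$ for all $y$.
\end{lemma}

\begin{proof}
Let $\chi \in \Hom(A_L,\Z/2^n)$. The invariants of the Brauer class $\beta=\chi \cup y \in H^2(L',\mu_{2^n})$ at the two primes above $w$ are the values of $\chi$ on the two components of $y$. We claim that both vanish if and only if $\beta$ is split by a finite abelian $2$-extension $L'' \supset L'$ of $L$ in which $w$ splits completely. This condition is sufficient, since the completions above $w$ do not change. It is necessary, since by Lemma \ref{indep} we can make the local degrees of $L''$ as large as we like at the finitely many other primes where $\beta$ is non-zero.

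By Lemma \ref{cup}, the condition is preserved by $\alpha$. So $\chi$ kills $C_w(y)$ if and only if $\chi \circ \psi$ kills $C_v(\Psi y)$.
\end{proof}

Let $\cH_{L'}^-$ be the space of additive characters on which complex conjugation acts by $-1$.

\begin{lemma} \label{minus}
There is a linear map $T \colon \cH_{L'}^- \to \cH_{K'}$ such that, for every $\mfp \in \cT_K$ that splits in $K'$, any prime $\mfp'$ of $K'$ above $\mfp$ is aligned with any prime $\mfq'$ of $L'$ above $\varphi(\mfp)$.
\end{lemma}

\begin{proof}
The map $\widehat{L'^*} \to Y_{L'}:=\prod_{u \mid 2} \widehat{L_u'^*}$ is surjective, because its image is a dense submodule of a finitely generated $\Z_2$-module. By Lemma \ref{components}, $\Psi$ identifies its kernel with the corresponding kernel for $K'$. So $\Psi$ induces an isomorphism $Y_{L'} \to Y_{K'}$.

Let $S$ be a finite set of primes of $L$ that split in $L'$, containing those above $2$. By the finiteness of the class group, the elements of $\widehat{L'^*}$ with valuation zero outside $S$ form the group $\cO_{L',S}^* \otimes \Z_2$. An element inverted by complex conjugation has valuation zero above every non-split prime. Above a split prime $w \nmid 2$, an element $y$ has valuations zero if and only if $C_w(y)$ is finite. Hence, by Lemma \ref{components},
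\begin{equation} \label{Sunits}
\Psi\bigl( (\cO_{L',S}^* \otimes \Q_2)^- \bigr)=(\cO_{K',\varphi^{-1}(S)}^* \otimes \Q_2)^-.
\end{equation}

By class field theory, $\Gamma_{L'} \otimes \Q$ is the quotient of $Y_{L'} \otimes \Q$ by the image of $\cO_{L'}[1/2]^* \otimes \Q_2$. A generator of $\mfq'^h$ maps to $-h\Fr_{\mfq'}$, in additive notation. Taking for $S$ the set of primes above $2$ in \eqref{Sunits}, we obtain an isomorphism
\[
\overline\Psi \colon (\Gamma_{L'} \otimes \Q)^- \to (\Gamma_{K'} \otimes \Q)^-.
\]
Adding $\varphi(\mfp)$ to $S$ raises the dimension of both sides of \eqref{Sunits} by one. It follows that $\overline\Psi$ sends the minus part of $\Fr_{\mfq'}$ to a non-zero multiple of the minus part of $\Fr_{\mfp'}$. We let $T\lambda$ be $\lambda \circ \overline\Psi^{-1}$ on the minus part, and zero on the plus part.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{TWO}]
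Suppose first that $L \neq \Q$. Let $j$ be complex conjugation on $L'$. For a unit $u$, the quotient $u/j(u)$ is a root of unity. So $\cH_{L'}^-$ corresponds to the space of all vectors with $c_{\rho j}=-c_\rho$. It has dimension $[L:\Q] \geq 2$ and is separating. On this space, the coordinates $c_\rho$ and $c_{\rho'}$ are proportional only if $\rho$ and $\rho'$ agree on $L$.

Apply Section \ref{aligned} to $K'$, $L'$ and the map $T$ of Lemma \ref{minus}. Let $\mfq$ be a prime of $L$ above a prime number $q \notin S_0$ that splits completely in $E$, and put $\mfp=\varphi^{-1}(\mfq)$. Proposition \ref{rigid} gives an embedding $\iota' \colon L' \to K'$ such that $T$ is a non-zero multiple of $\iota'_*$. Since the degrees are equal, $\iota'$ restricts to an isomorphism $\iota \colon L \to K$ of the maximal real subfields, and $\iota^{-1}(\mfp)=\mfq$. By the remark on proportional coordinates, $\iota$ is determined by $T$, so it does not depend on $\mfq$. Lemma \ref{cyclo} gives $a_\mfp=1$, and Lemma \ref{identity} gives $\psi=\iota^*$.

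Now suppose that $K=L=\Q$. Then $K' \mapsto L'$ permutes the imaginary quadratic fields in which $2$ splits. For such a field $F \subset \Q_2$, put $y_F=\pi/\overline\pi$, where $\pi$ generates a positive power of a prime above $2$, and put $\ell_F=\log(y_F)/\mathrm{ord}_2(y_F)$. In $\Qbar^* \otimes \Q$, the $y_F$ and $2$ are eigenvectors for distinct characters of $G_\Q$. So the $\ell_F$ are linearly independent over $\Q$, and hence algebraically independent.

In the coordinates $(\mathrm{ord}_2,\log)$ on $D_2 \otimes \Q \cong \Q_2^2$, the group $C_2(y_F)$ spans the line through $(1,\ell_F)$. By \eqref{Sunits} and Lemma \ref{components}, $\psi$ maps the line of $K'$ to the line of $L'$. So $\ell_{L'}$ is a rational function of $\ell_{K'}$ and the four matrix entries of $\psi$ on $D_2 \otimes \Q$. If there are $k$ disjoint pairs $\{K',L'\}$ with $K' \neq L'$, comparing transcendence degrees gives $2k \leq k+4$. Hence $K'=L'$ for almost all $K'$.

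An odd prime $r$ ramifies in $K'$ if and only if $\varphi(r)$ ramifies in $L'$. If $\varphi(r) \neq r$, there would be infinitely many $K'$ ramified at $r$ and not at $\varphi(r)$, a contradiction. So $\varphi$ fixes every odd prime, and $\psi$ is the identity by Lemmas \ref{cyclo} and \ref{identity}.
\end{proof}

\section{Reconstruction from one Iwasawa module} \label{iwasawa}

We keep the hypotheses of Theorem \ref{IW}. In this section $D_v$ denotes the decomposition group in $\Gamma_K$ or $\Gamma_L$. For a prime $v$ it is infinite, because $\lambda^\cyc$ does not vanish on it. Let $\mfq_1,\dots,\mfq_{2d+1} \in S$ be primes as in the theorem, with distinct residue characteristics $q_1,\dots,q_{2d+1}$.

\begin{lemma} \label{lines}
For each $j$ there is a prime $v_j \in R$ with $\psi(D_{v_j}) \otimes \Q=D_{\mfq_j} \otimes \Q$.
\end{lemma}

\begin{proof}
Write the cyclotomic character of $L$ as $\omega\kappa_0$, where $\kappa_0=\exp \lambda_L^\cyc$ and $\omega$ is a character of $\Gal(L(\mu_{2p})/L)$. Let $\xi$ be a character of $\Gamma_L$ of finite order. Let $W$ be the line over $\Q_p(\xi)$ on which $\Gamma_L$ acts by $\kappa_0\xi$, so that $W=\Q_p(1) \otimes \xi\omega^{-1}$. Since $\kappa_0\xi \neq 1$, all cohomology of $\Gamma_L$ in $W$ vanishes. Hence
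\[
\Hom_{\Gamma_L}(X_{L,S},W)=H^1(G_{L,S},W),
\]
where $G_{L,S}$ is the Galois group of the maximal extension of $L$ unramified at the primes outside $S$. By Kummer theory, the right side is the space of Galois invariants in $\cO_{F,S}^* \otimes \xi\omega^{-1}$, with $F$ the field cut out by $\xi\omega^{-1}$.

By the equivariant form of Dirichlet's theorem, if $\xi \neq \omega$, its dimension is the number of places, infinite or in $S$, at which $\xi\omega^{-1}$ is trivial. At a real place $\xi$ is trivial and $\omega$ is not. So the dimension is
\[
r_2(L)+\#\{w \in S: \xi \in C_w\},
\]
where $C_w$ is the set of $\xi$ that agree with $\omega$ at $w$. This set is empty or a coset of the annihilator $D_w^\perp$, which has infinite index.

The same formula holds for $K$. Identify the characters of $\Gamma_K$ and $\Gamma_L$ by $\psi$. The two expressions then agree for all $\xi$, with at most two exceptions. We use Neumann's lemma \cite{Neum}: if a group is covered by finitely many cosets of subgroups, one of these subgroups has finite index. It provides a non-exceptional $\xi$ outside all the cosets, so $r_2(K)=r_2(L)$.

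Consequently $C_{\mfq_j}=D_{\mfq_j}^\perp$ is covered by the $C_v$ with $v \in R$ and at most two points. This group is infinite, as $d \geq 2$. By Neumann's lemma, some $\psi(D_v)^\perp$ meets it in a subgroup of finite index. Then $\psi(D_v)$ has finite image in $\Gamma_L/D_{\mfq_j}$, and we take $v_j=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IW}]
Take $V=\cH_L$ and $T\lambda=\lambda \circ \psi$. By \eqref{units}, there are bases $\lambda_1,\dots,\lambda_d$ of $\cH_L$ and $\nu_1,\dots,\nu_d$ of $\cH_K$ whose vectors have coordinates in $\cU$. If $D_v$ has rank one, define $\lambda[v]$ by $\lambda=\lambda[v] \cdot \lambda^\cyc$ on $D_v$. For $v \nmid p$ it equals $\lambda(v)/\log Nv$. For $v \mid p$, restriction to the local units shows that it is a coordinate of $c(\lambda)$. Since $\psi$ respects $\lambda^\cyc$, Lemma \ref{lines} gives
\begin{equation} \label{system}
(T\lambda_i)[v_j]=\lambda_i[\mfq_j] \quad \text{for all } i,j.
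\end{equation}

Let $S_0$ consist of $p$, of $q_1,\dots,q_d$, and of the residue characteristics of $v_1,\dots,v_d$. Let $\cF$ be generated over $\cU$ by the $t_\mfQ$ with $\mfQ$ above $S_0 \setminus \{p\}$. The computation leading to \eqref{parts} applies over $\cU$ to each $\mfq_j$, and different $\mfq_j$ involve different variables. So the numbers $\lambda_i(\mfq_j)$ are algebraically independent over $\cU$, and the matrix $(\lambda_i[\mfq_j])_{i,j \leq d}$ is invertible. By \eqref{system}, it is the product of the matrix of $T$ and $(\nu_i[v_j])_{i,j \leq d}$. The matrices $(\lambda_i[\mfq_j])$ and $(\nu_i[v_j])$ have entries in $\cF$, and therefore so does the matrix of $T$. Thus $S_0$ is admissible.

At most $d$ of the numbers $q_{d+1},\dots,q_{2d+1}$ lie in $S_0$. Choose $q_j \notin S_0$. If $v_j$ divided $p$, then \eqref{system} would give $\lambda_1(\mfq_j)/\lambda_2(\mfq_j) \in \cF$, contrary to \eqref{parts}. So $v_j \nmid p$, and $v_j$ is aligned with $\mfq_j$. By Proposition \ref{rigid}(c), $L$ embeds into $K$. As $\Gamma_K$ and $\Gamma_L$ have the same rank, Lemma \ref{sep} shows that $K \cong L$.
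\end{proof}

\section{Comparison of the methods and open cases}

We have located primes in three ways. Cup products need only the small group $\Mbar_K$, but we could use them only for isomorphisms. Inertia elements in an Iwasawa module can be followed through a homomorphism, but that argument needs infinitely many ramified primes. Dirichlet's unit theorem works with finitely many, but requires the cyclotomic character to be given.

All the proofs, apart from the case of $\Q$, then pass through Proposition \ref{rigid}. We do not see how to obtain it from the classical results on logarithms, because the factor $a$ is an unknown $p$-adic number that may change from one prime to the next. Already for an imaginary quadratic field, with $T$ the identity, alignment means that a $2 \times 2$ determinant of logarithms vanishes. Excluding this is an instance of the $p$-adic four exponentials problem.

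For odd $p$ we have no result for totally real fields. All their $p$-extensions are totally real, so the CM extension of Section \ref{real} is not available; this case is also left open in \cite{Shi} for the full pro-$p$ group. For $p=2$, we do not know whether Theorem \ref{HOM} extends to totally real $L$. Finally, the groups $\Mbar_K$ are not nilpotent, and the question in \cite{KP} about nilpotent quotients of a fixed class at least three is not settled by our results.

\end{document}
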